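\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A Picone identity for the Julia--Zee dyon: uniqueness, minimality and maximal charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive Higgs coupling $\lambda$, we prove that the Julia--Zee dyon of the $SU(2)$ Yang--Mills--Higgs equations is uniquely determined by its electric charge. Up to signs, it is the only minimizer of the energy among the configurations of Julia--Zee form with that charge. The dyons form a single arc, and their charges fill a compact interval $[-Q_*,Q_*]$, with $Q_*\sim(8\lambda)^{-1/6}$ as $\lambda\downarrow0$. The main tool is a nonlinear identity of Picone type, which replaces the Bogomol'nyi decomposition available at $\lambda=0$.
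\end{abstract}

\begin{keyword}
Julia--Zee dyon \sep Yang--Mills--Higgs equations \sep Picone identity \sep uniqueness \sep maximal charge
\MSC[2020] 34B40 \sep 70S15 \sep 81T13
\end{keyword}

\end{frontmatter}

\section{Introduction}

In 1974, G. 't Hooft \cite{tH} and A. M. Polyakov \cite{Po} found that the $SU(2)$ gauge theory with an adjoint Higgs field has a smooth magnetic monopole of finite energy. One year later, B. Julia and A. Zee \cite{JZ} observed that the monopole can also carry electric charge. The resulting particles are called dyons. In suitable units their fields are
\[
A_i^a=\frac{w(r)-1}{r^2}\,\varepsilon_{iab}x^b,\qquad
A_0^a=j(r)\frac{x^a}{r},\qquad \Phi^a=h(r)\frac{x^a}{r},\qquad r=|x|,
\]
and the field equations become
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
w''=r^{-2}w(w^2-1)+(h^2-j^2)w,\\[2pt]
(r^2h')'=2w^2h-\lambda r^2(1-h^2)h,\\[2pt]
(r^2j')'=2w^2j,
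\end{array}\right.\qquad r>0,
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
(w,h,j)(0)=(1,0,0),\qquad (w,h,j)(\infty)=(0,1,\nu).
\end{equation}
Here $\lambda$ is the Higgs coupling and $\nu\in\mathbb R$ is the electric potential at infinity. By a \emph{dyon} we mean a solution of \eqref{sys}--\eqref{bc}, of class $\mathcal C[0,\infty)\cap\mathcal C^2(0,\infty)$, whose Higgs field vanishes only at the origin, that is, $h>0$ in $(0,\infty)$. We will see that this last condition is equivalent to $|w|\le1$. No sign condition on $w$, monotonicity or rate of decay is assumed. The electric charge and the energy are
\[
Q=\lim_{r\to\infty}r^2j'(r),\qquad E=\int_0^\infty e_+(w,h,j)\,dr,
\]
where
\[
e_\pm(w,h,j):=w'^2+\frac{(w^2-1)^2}{2r^2}+\frac{r^2h'^2}{2}+w^2h^2
+\frac{\lambda r^2}{4}(h^2-1)^2\pm\Big(\frac{r^2j'^2}{2}+w^2j^2\Big).
\]

The case $\lambda=0$ is classical. M. K. Prasad and C. M. Sommerfield \cite{PS} found explicit dyons of every charge, with $j=\nu h$. E. B. Bogomol'nyi \cite{Bo} and S. Coleman, S. Parke, A. Neveu and C. M. Sommerfield \cite{CPNS} showed that they minimize the energy, and D. Maison \cite{Ma} proved the uniqueness of the spherically symmetric monopole. For $\lambda>0$, existence was established by M. Schechter and R. Weder \cite{SW1,SW2} through constrained minimization; see L. Cao and Y. Xu \cite{CX} for a shooting approach to a related model. To our knowledge, uniqueness has remained open. Two features obstruct the usual arguments. The Lagrangian of \eqref{sys} is the indefinite density $e_-$. Moreover, while $w$ and $h$ compete, $w$ and $j$ interact like a predator and its prey, so the system is not order preserving.

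Theorem \ref{picone} of Section \ref{s2} is the identity on which the paper rests. Like the identity of M. Picone \cite{Pi}, it completes squares by means of the slopes of a known solution. Its construction follows the field theory of Weierstrass, which G. Alberti, L. Ambrosio and X. Cabr\'e \cite{AAC} used to show that monotone solutions of scalar equations are minimizers.

Section \ref{s3} shows that the identity applies to every dyon, and that all its remainders are nonnegative. We use the hyperbolic rotation of $(h,j)$ that underlies the solutions of \cite{PS}, but with an angle depending on $r$. The decisive estimate is Proposition \ref{key}. Section \ref{s4} deduces that every dyon is a strict global minimizer of $E-\nu Q$, up to signs, and hence that it is unique.

Section \ref{s5} describes the set of all dyons. For each $\lambda>0$ there is exactly one if $|\nu|\le1$, and none otherwise. Its charge increases continuously with $\nu$ up to a finite value $Q_*(\lambda)$, which is attained. Such a bounded branch was observed numerically by Y. Brihaye, B. Kleihaus and D. H. Tchrakian \cite{BKT}, whose normalization we follow and who also explain the restriction $|\nu|\le 1$ by the oscillation of $w$. Later computations are due to B. Hartmann, B. Kleihaus and J. Kunz \cite{HKK} and A. Yu. Loginov \cite{Lo}. Theorem \ref{main} proves this picture and excludes any other branch of dyons.

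Finally, Section \ref{s6} shows how the unbounded range of charges at $\lambda=0$ is recovered:
\[
\lim_{\lambda\downarrow0}\,(8\lambda)^{1/6}Q_*(\lambda)=1.
\]

All the results concern the Julia--Zee ansatz. We do not study perturbations that break spherical symmetry, nor solutions with a sign-changing $h$. From now on, $\lambda>0$.

\section{A nonlinear identity of Picone type}\label{s2}

This section deals with the two-component system
\begin{equation}\label{red}
r^2w''=w(w^2-1+g^2),\qquad (r^2\rho')'=\big(2w^2-\Psi(r,g^2)\big)\rho,\qquad g:=r\rho,
\end{equation}
where $\Psi$ is continuous on $(0,\infty)\times[0,\infty)$. Its Lagrangian is
\[
\Lambda(W,P):=W'^2+\frac{r^2P'^2}{2}+\frac{U(r,W,G)}{r^2},\qquad G:=rP,
\]
where
\[
U(r,W,G):=\frac{(W^2-1)^2}{2}+W^2G^2-\int_0^G t\,\Psi(r,t^2)\,dt.
\]
We consider solutions with the following property.
\begin{itemize}
\item[(H)] $w'<0<g'$, the function $w$ maps $(0,\infty)$ onto $(0,1)$, and $g$ maps $(0,\infty)$ onto itself. Moreover, $rw'\to0$ as $r\to0$ and as $r\to\infty$, and $r^2\rho'\to0$ as $r\to0$.
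\end{itemize}
Under (H), the relations
\[
\xi(w(r))=rw'(r),\qquad \eta(g(r))=r^2\rho'(r)
\]
define continuous functions $\xi$ on $[0,1]$ and $\eta$ on $[0,\infty)$, of class $\mathcal C^1$ in the interior. We set
\[
\Theta(W,G):=2\int_1^W\xi+\int_0^G\eta .
\]

\begin{theorem}\label{picone}
Let $(w,\rho)$ be a solution of \eqref{red} satisfying {\rm(H)}. Let $W,P$ be locally absolutely continuous on $(0,\infty)$, with $0\le W\le1$ and $P\ge0$. Define $a=a(r)\in[0,\infty]$ and $b=b(r)\in[0,\infty)$ by $W=w(a)$ and $G=g(b)$. Then, almost everywhere,
\begin{equation}\label{id}
\begin{split}
\Lambda(W,P)-\Lambda(w,\rho)={}&\Big(W'-\frac{\xi(W)}r\Big)^2+\frac12\Big(rP'-\frac{\eta(G)}r\Big)^2\\
&+\frac{D_1+D_2}{r^2}+\Big(\frac{\Theta(W,G)-\Theta(w,g)}r\Big)',
\end{split}
\end{equation}
where
\begin{align*}
D_1&:=\int_b^a\big[g(b)^2-g(s)^2\big](w^2)'(s)\,ds,\\
D_2&:=\int_r^b\big[\Psi(s,g(s)^2)-\Psi(r,g(s)^2)\big]g(s)g'(s)\,ds .
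\end{align*}
Moreover, $D_1>0$ unless $a=b$.
\end{theorem}

\begin{proof}
Since $G'=rP'+G/r$, expanding the squares gives
\begin{equation}\label{id0}
\Lambda(W,P)=\Big(W'-\frac{\xi(W)}r\Big)^2+\frac12\Big(rP'-\frac{\eta(G)}r\Big)^2
+\Big(\frac{\Theta(W,G)}r\Big)'+\frac{N(r,W,G)}{r^2},
\end{equation}
where
\[
N:=U+\Theta-\xi(W)^2-\tfrac12\eta(G)^2-G\eta(G).
\]
Let $W=w(a)$ and $G=g(b)$ with $a,b\in(0,\infty)$. Differentiating the definitions of $\xi$ and $\eta$, and using $rg'=g+\eta(g)$ and \eqref{red}, we get
\begin{align*}
\xi(W)\xi'(W)-\xi(W)&=W\big(W^2-1+g(a)^2\big),\\
(G+\eta(G))\eta'(G)&=G\big(2w(b)^2-\Psi(b,G^2)\big).
\end{align*}
Hence,
\[
\partial_WN=2W\big[G^2-g(a)^2\big],\qquad
\partial_GN=G\big[2W^2-2w(b)^2+\Psi(b,G^2)-\Psi(r,G^2)\big].
\]
Keep $r$ fixed. Integrate first along the curve $(w(s),g(s))$ from $s=r$ to $s=b$, and then along $(w(s),g(b))$ from $s=b$ to $s=a$. This yields
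\[
N(r,w(a),g(b))-N(r,w(r),g(r))=D_2+D_1,
\]
which extends by continuity to $a\in\{0,\infty\}$ and $b=0$. Both squares in \eqref{id0} vanish for $(W,P)=(w,\rho)$, so \eqref{id} follows by subtraction. The sign of $D_1$ is a consequence of $w'<0<g'$.
\end{proof}

The sign of $D_2$ depends on how $\Psi$ varies with its first argument.

\section{Qualitative properties of the dyons}\label{s3}

We begin by showing that positivity of $h$ follows from $|w|\le1$. The converse is contained in Lemma \ref{basic}.

\begin{proposition}
Every solution of \eqref{sys}--\eqref{bc} with $|w|\le1$ is a dyon.
\end{proposition}

\begin{proof}
Otherwise $h$ has a largest zero $r_0>0$, and $h'(r_0)\neq0$. The function $S:=\frac12h'^2-\frac\lambda4(1-h^2)^2$ satisfies
\[
S'=-\frac{2h'^2}r+\frac{2w^2hh'}{r^2},\qquad
\Big(S+\frac{h^2}{r^2}\Big)'=-\frac2r\Big(h'^2-(1+w^2)\frac{hh'}r+\frac{h^2}{r^2}\Big)\le0 .
\]
As $\liminf_{r\to\infty}S\ge0$, we get $S(r_0)\ge0$. Since $h(0)=0$, there is a last critical point $r_1$ of $h$ in $(0,r_0)$. On $(r_1,r_0)$ we have $hh'<0$, so $S(r_0)<S(r_1)\le0$, a contradiction.
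\end{proof}

In the rest of this section $(w,h,j)$ is an arbitrary dyon. Changing the sign of $j$, we may assume $\nu\ge0$. We put
\[
\tau:=\frac jh,\qquad I:=r^2h^2\tau',\qquad B:=\frac{rh'}h,\qquad \mu:=\lambda r^2(1-h^2).
\]
The equation for $h$ reads
\begin{equation}\label{ric}
rB'=2w^2-B-B^2-\mu .
\end{equation}

\subsection{Nonexistence of dyons for $|\nu|>1$}

\begin{lemma}\label{basic}
Necessarily $\nu\le1$. Moreover, $1-h=O(r^{-2})$ at infinity, $B>0$ near the origin, and in $(0,\infty)$ one has
\[
h<1,\qquad |w|<1,\qquad 0\le\tau<1,\qquad B\le1,
\]
\begin{equation}\label{I}
I(r)=\lambda\int_0^rs^2h^2\tau(1-h^2)\,ds,\qquad 0\le p:=\frac{r\tau'}{1-\tau}\le\frac1{h^2}.
\end{equation}
If $\nu=0$ then $j\equiv0$, while $j,j',\tau'>0$ if $\nu>0$.
\end{lemma}

\begin{proof}
By its equation, $h$ has no local maximum above $1$. So $n:=1-h\ge0$, and
\[
-r^{-2}(r^2n')'+\lambda h(1+h)n=2r^{-2}w^2h .
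\]
The strong maximum principle gives $n>0$. For large $r$ we have $h(1+h)\ge1$ and $w^2h\le1$, and comparison with a large multiple of $r^{-2}$ gives $n=O(r^{-2})$.

If $y$ and $(r^2y')'$ are bounded near $0$, then $r^2y'$ has a limit at $0$. This limit vanishes, because $y$ is bounded. Thus $r^2h',r^2j'\to0$ as $r\to0$. Since $(r^2h')'>0$ near $0$, also $B>0$ there. From $(r^2jj')'=r^2j'^2+2w^2j^2$ we see that $j^2$ is nondecreasing. Hence either $j\equiv0$ and $\nu=0$, or $j,j'>0$ and $\nu>0$. Integrating
\[
\big[r^2(hj'-jh')\big]'=\lambda r^2(1-h^2)hj
\]
gives the formula for $I$. In particular, if $\nu>0$, then $\tau$ increases strictly to $\nu$.

Suppose $\nu>1$. For large $r$, the function $A:=w'^2+(j^2-1)w^2$ is positive, because $w\not\equiv0$, and
\[
A'=2jj'w^2+2ww'\Big(\frac{w^2-1}{r^2}+h^2-1\Big)\ge-\frac C{r^2}A .
\]
So $\liminf_{r\to\infty} A>0$. This is impossible, since $w,w''\to0$ imply $w'\to0$. Therefore $\nu\le1$ and $\tau<1$.

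Now $h^2>j^2$, so $ww''>0$ wherever $|w|\ge1$. By \eqref{bc}, this forces $|w|<1$. Then $rB'\le(1-B)(2+B)$ by \eqref{ric}. If $B>1$ at some point, $B$ would blow up at a smaller positive radius. So $B\le1$. Finally, as $I$ is nondecreasing and $h<1$,
\[
1-\tau(r)\ge\int_r^\infty\frac{I}{s^2h^2}\,ds\ge\frac{I(r)}r=rh^2\tau',
\]
which is the bound on $p$.
\end{proof}

We can now define
\[
\rho:=\sqrt{h^2-j^2},\qquad g:=r\rho .
\]

\subsection{Every dyon is monotone}

\begin{proposition}\label{mono}
In $(0,\infty)$ one has $g'>0$, $w>0$, $w'<0$ and $B\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $B>-1$ and $Z:=\mu+3B+B^2>0$.} This is clear where $B\ge0$. Let $(r_1,r_2)$ be a component of $\{B<0\}$. We have $r_1>0$ by Lemma \ref{basic}, and $r_2<\infty$ because $h<1=h(\infty)$. On this interval $h$ decreases, so $r\mu'\ge2\mu$. Since $B(r_2)=0\le B'(r_2)$, \eqref{ric} gives $\mu(r_2)<2$. Thus $\mu<2$ on $[r_1,r_2]$.

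Note that $Z(r_1)>0$. As long as $Z\ge0$, we have $3B+B^2>-2$, so $B$ cannot reach $-1$. At a first zero of $Z$ in $(r_1,r_2)$, \eqref{ric} would give $rB'\ge2B$, and then
\[
rZ'=r\mu'+(3+2B)rB'\ge2\mu+2B(3+2B)=2B^2>0 .
\]
This is impossible at a first zero, and the claim follows.

\emph{Step 2: $g'>0$.} Set
\[
K:=r(h-j),\qquad \kappa:=\frac{rK'}K=1+B-p,\qquad q:=\frac{\mu}{1-\tau}.
\]
Then
\[
r\kappa'=2w^2+\kappa-\kappa^2-q,\qquad \frac{rq'}q=2-\frac{2h^2B}{1-h^2}+p .
\]
Where $\kappa<0$, \eqref{I} gives $B<p-1\le(1-h^2)/h^2$, and hence $q'>0$.

Suppose that $\kappa_0:=\kappa(r_0)\le-(1+B(r_0))$ for some $r_0$. By Step 1, $\kappa_0<0$. Since $t\mapsto2+t-t^2$ increases for $t<0$,
\[
\delta:=q(r_0)-(2+\kappa_0-\kappa_0^2)\ge Z(r_0)>0 .
\]
To the right of $r_0$, as long as $\kappa\le\kappa_0$, the function $q$ increases and so $r\kappa'\le-\delta$. Therefore $\kappa\to-\infty$ as $r\to\infty$, which contradicts $\kappa>-h^{-2}$. We conclude that $\kappa+1+B>0$, that is, $(rhK)'>0$. As $g^2=rhK(1+\tau)$, it follows that $g'>0$.

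\emph{Step 3: $w'<0$.} Let $F:=r^2w'^2-\frac12(1-w^2-g^2)_+^2$. Where $F<0$, we have $w^2+g^2<1$ and
\[
F'=2rw'^2+2gg'(1-w^2-g^2)>0 .
\]
Since $\liminf_{r\to0}F\ge0$, this shows that $F\ge0$ everywhere. Suppose $w'(r_0)=0$. Then $w(r_0)\ne0$, and $w^2+g^2\ge1$ at $r_0$. As $g'>0$, we get $w^2+g^2>1$ just to the right of $r_0$. By the equation $r^2w''=w(w^2-1+g^2)$, the function $|w|$ is then convex and increasing on all of $(r_0,\infty)$, contrary to $w(\infty)=0$. Thus $w'$ never vanishes, and \eqref{bc} gives $w'<0<w$.

\emph{Step 4: $B\ge0$.} On a component $(r_1,r_2)$ of $\{B<0\}$, the function $2w^2-\mu$ would be strictly decreasing. But, by \eqref{ric}, it is nonpositive at $r_1$ and nonnegative at $r_2$.
\end{proof}

\subsection{The reduced system has an increasing potential}

Write $(h,j)=\rho(\cosh\alpha,\sinh\alpha)$, so that $\tau=\tanh\alpha$, and set
\[
c:=\cosh^2\alpha=\frac1{1-\tau^2},\qquad \sigma:=r\alpha'=\frac p{1+\tau},\qquad \chi:=\tau\sigma .
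\]
Then
\begin{equation}\label{logs}
\frac{rc'}c=2\chi,\qquad \frac{r\rho'}\rho=B-\chi,\qquad \sigma=\frac I{r\rho^2}.
\end{equation}
Since $\cosh\alpha\,(r^2h')'-\sinh\alpha\,(r^2j')'=(r^2\rho')'+\sigma^2\rho$, the pair $(w,\rho)$ solves \eqref{red} with
\begin{equation}\label{Psi}
\Psi(r,z):=\sigma(r)^2+\lambda r^2c(r)-\lambda c(r)^2z .
\end{equation}
This function depends on the dyon under consideration. The following estimates hold for every dyon and every $\lambda>0$.

\begin{proposition}\label{key}
The function $r^2/c(r)$ is increasing, and $\frac18\le rg'/g\le2$. Moreover,
\begin{equation}\label{dPsi}
\partial_r\Psi(r,z)\ge\frac{\lambda}{4}\,r\,c(r)\qquad\hbox{whenever}\quad 0\le z\le\frac{r^2}{c(r)}.
\end{equation}
\end{proposition}

\begin{proof}
If $\nu=0$, then $c=1$ and $\sigma=0$, and everything follows from $0\le B\le1$. Let $\nu>0$. As $h^2\tau$ is increasing, \eqref{I} gives
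\begin{equation}\label{Ib}
I\le\tfrac13\lambda r^3h^2\tau .
\end{equation}
Hence $rI'/I\ge3(1-h^2)\ge3-3/p$. Since $p=I/(rh^2(1-\tau))$ and $B\le1$,
\[
\frac{rp'}p=\frac{rI'}I-1-2B+p\ge p-\frac3p .
\]
If $p>\sqrt3$ at some point, then $p$ increases from there on, which contradicts $p\le h^{-2}\to1$. So $p\le\sqrt3$. Because $\chi=\tau p/(1+\tau)\le p/2$, we obtain
\begin{equation}\label{chi}
0\le\chi\le\tfrac{\sqrt3}2<\tfrac78,\qquad h^2\chi\le\tfrac12 .
\end{equation}
Together with \eqref{logs}, this proves the first two assertions.

Differentiating $\sigma=I/(r\rho^2)$ and using $B\le1$,
\[
r\sigma\sigma'=\lambda r^2c\chi(1-h^2)-\sigma^2(1+2B-2\chi)
\ge\lambda r^2c\chi(1-h^2)-\sigma^2(3-2\chi).
\]
By \eqref{Ib}, $\sigma\le\frac13\lambda r^2c\tau$, so that $\sigma^2\le\frac13\lambda r^2c\chi$. Therefore, if $cz\le r^2$,
\begin{align*}
r\,\partial_r\Psi(r,z)&=2r\sigma\sigma'+2\lambda r^2c(1+\chi)-4\lambda c^2\chi z\\
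&\ge2r\sigma\sigma'+2\lambda r^2c(1-\chi)
\ge2\lambda r^2c\Big[1-h^2\chi-\frac{\chi(3-2\chi)}3\Big].
\end{align*}
As $\chi(3-2\chi)\le\frac98$, the bracket is at least $1-\frac12-\frac38=\frac18$ by \eqref{chi}.
\end{proof}

\subsection{Every dyon has finite energy and charge}

By Proposition \ref{key}, $g$ maps $(0,\infty)$ onto itself. Let $R>0$ be defined by $g(R)^2=3$.

\begin{lemma}\label{decay}
In $(0,\infty)$,
\begin{equation}\label{wb}
\max\Big\{e^{-r},\,1-\Big(\frac{81r}R\Big)^{1/4}\Big\}\le w\le\frac Rr .
\end{equation}
The pair $(w,\rho)$ satisfies {\rm(H)}, with
\begin{equation}\label{slopes}
|\xi(W)|\le2(1-W),\qquad |\eta(G)|\le G .
\end{equation}
Moreover, $E<\infty$ and $Q=2\int_0^\infty w^2j<\infty$.
\end{lemma}

\begin{proof}
Consider the equation $r^2u''=u(u^2-1+g^2)$. The function $e^{-r}$ is a subsolution, since $g\le r$, and $R/r$ is a supersolution for $r\ge R$. For $r\le R$, Proposition \ref{key} gives $g^2\le3(r/R)^{1/4}=(81r/R)^{1/4}$. So the convex function $u=1-(81r/R)^{1/4}$ satisfies $u^2-1+g^2\le0$ where it is positive, and it is a subsolution there.

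Let $(u,v)$ be any of the three pairs for which \eqref{wb} asserts $u\le v$. On a component $(r_1,r_2)$ of $\{u>v\}$,
\[
(u'v-uv')'\ge r^{-2}uv(u^2-v^2)>0 .
\]
Since $u/v=1$ at $r_1$, the Wronskian $u'v-uv'$ is positive somewhere, and increasing afterwards. Then $u/v$ keeps increasing, so $r_2=\infty$. This is impossible for the second lower bound, which is eventually negative. It is also impossible for the other two pairs, whose Wronskians tend to $0$. This proves \eqref{wb}.

The function $\beta:=-rw'/(1-w)$ satisfies $r\beta'\le(2-\beta)(1+\beta)$, because $-r^2w''\le2(1-w)$. The blow-up argument used for $B$ gives $\beta\le2$. Since $w$ is convex for $r\ge R$, we have $r|w'(r)|\le2w(r/2)\le4R/r$ for $r\ge2R$. Also, $|r^2\rho'|=g|B-\chi|\le g$. This proves (H) and \eqref{slopes}.

Finally, $1-w\le r$, $|w'|\le2$, and
\[
0\le r^2h',\ r^2j'\le2\int_0^rw^2\le\min\{2r,4R\}.
\]
These bounds, with the decay of $w$, $w'$ and $1-h$, show that $E$ and $Q$ are finite.
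\end{proof}

\section{Minimality and uniqueness of the dyon}\label{s4}

We call a triple $(W,H,J)$ \emph{admissible} if $W,H$ are locally absolutely continuous on $(0,\infty)$, the function $J\in\mathcal C^2(0,\infty)$ satisfies Gauss's law
\[
(r^2J')'=2W^2J,
\]
and both $E(W,H,J)$ and $Q(J):=\lim_{r\to\infty}r^2J'$ are finite. No boundary condition is imposed. Every dyon is admissible, by Lemma \ref{decay}. The next theorem is the counterpart for $\lambda>0$ of the Bogomol'nyi bound.

\begin{theorem}\label{min}
Let $(w,h,j)$ be a dyon with $j(\infty)=\nu$. Then every admissible triple satisfies
\begin{equation}\label{bog}
E(W,H,J)-\nu Q(J)\ge E(w,h,j)-\nu Q(j),
\end{equation}
with equality only if $W=\pm w$, $H=\pm h$ and $J=j$.
\end{theorem}

\begin{proof}
We may assume $\nu\ge0$. Let $\tau,\alpha,c,\sigma,\Psi$ be those of the dyon, and put
\[
\hat W:=\min\{|W|,1\},\quad \hat H:=\min\{|H|,1\},\quad \hat J:=\tau\hat H,\quad
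P:=\hat H/\sqrt c,\quad G:=rP.
\]
By Gauss's law,
\[
e_+(W,H,J)=e_-(W,H,\hat J)+(r^2J'\hat J)'+\tfrac12r^2(J'-\hat J')^2+W^2(J-\hat J)^2 .
\]
Since $\hat J^2\le\hat H^2\le H^2$, we have $e_-(W,H,\hat J)\ge e_-(\hat W,\hat H,\hat J)$, with strict inequality where $|W|>1$ or $|H|>1$. Moreover, $(\hat H,\hat J)=P(\cosh\alpha,\sinh\alpha)$, so
\[
r^2(\hat H'^2-\hat J'^2)=r^2P'^2-\sigma^2P^2 .
\]
In view of \eqref{Psi}, this gives
\[
e_-(\hat W,\hat H,\hat J)=\Lambda(\hat W,P)+\tfrac14\lambda r^2,\qquad
e_+(w,h,j)=\Lambda(w,\rho)+\tfrac14\lambda r^2+(r^2j'j)'.
\]
Applying Theorem \ref{picone} to $(\hat W,P)$, we find that
\begin{equation}\label{pt}
e_+(W,H,J)-e_+(w,h,j)\ge\frac{D_1+D_2}{r^2}+W^2(J-\hat J)^2+Y',
\end{equation}
strictly where $|W|>1$ or $|H|>1$. Here
\[
Y:=r^2J'\hat J-r^2j'j+\frac{\Theta(\hat W,G)-\Theta(w,g)}r .
\]

We claim that $D_2>0$ unless $b=r$. Both $g(r)^2$ and $g(b)^2=G^2$ are at most $r^2/c(r)$. Hence, for $s$ between $r$ and $b$, we have $g(s)^2\le r^2/c(r)$. Also $g(s)^2=s^2h(s)^2/c(s)\le s^2/c(s)$. Since $t^2/c(t)$ is increasing, $g(s)^2\le t^2/c(t)$ for every $t$ between $r$ and $s$. By \eqref{dPsi}, the difference $\Psi(s,g(s)^2)-\Psi(r,g(s)^2)$ has the sign of $s-r$. This proves the claim.

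Both energies are finite, so there are sequences $\varepsilon_n\to0$ and $R_n\to\infty$ along which
\[
r\,[e_+(W,H,J)+e_+(w,h,j)]\to0 .
\]
By \eqref{slopes},
\[
\frac{|\Theta(\hat W,G)-\Theta(w,g)|}r\le\frac{2(1-W^2)^2+2(1-w^2)^2}r+\frac r2\,|\hat H^2-h^2| .
\]
The right-hand side tends to $0$ along both sequences. For the last term at $R_n$, this is because $r^3(1-H^2)^2$ and $r^3(1-h^2)^2$ tend to $0$. Likewise, $r^2J',r^2j'\to0$ along $\varepsilon_n$, and $\hat J\to\nu$ along $R_n$. Thus
\[
Y(\varepsilon_n)\to0,\qquad Y(R_n)\to\nu\,[Q(J)-Q(j)].
\]
Integrating \eqref{pt} over $(\varepsilon_n,R_n)$ and letting $n\to\infty$ gives \eqref{bog}. In case of equality, $|W|,|H|\le1$, $a=b=r$ and $W(J-\hat J)=0$ almost everywhere. So $|W|=w$, $|H|=h$ and $J=j$. The signs of $W$ and $H$ are constant, by continuity.
\end{proof}

\begin{corollary}\label{uniq}
For each $\nu$ there is at most one dyon. If two dyons have potentials $\nu_1<\nu_2$, then their charges satisfy $Q_1<Q_2$.
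\end{corollary}

\begin{proof}
Take two distinct dyons, with potentials $\nu_i$, energies $E_i$ and charges $Q_i$. Their components $w$ and $h$ are positive, so Theorem \ref{min} gives
\[
E_2-\nu_1Q_2>E_1-\nu_1Q_1,\qquad E_1-\nu_2Q_1>E_2-\nu_2Q_2 .
\]
Adding these, $(\nu_2-\nu_1)(Q_2-Q_1)>0$.
\end{proof}

\section{Global structure of the set of dyons}\label{s5}

We can now state the main theorem. Its proof includes an existence argument independent of \cite{SW1,SW2}, because we need bounds that are uniform up to $|\nu|=1$.

\begin{theorem}\label{main}
Let $\lambda>0$. Then:
\begin{itemize}
\item[\rm(a)] There is a dyon with $j(\infty)=\nu$ if, and only if, $|\nu|\le1$. In that case it is unique.
\item[\rm(b)] Its charge $Q_\nu$ is an odd, continuous and strictly increasing function of $\nu\in[-1,1]$. Consequently, with $Q_*(\lambda):=Q_1<\infty$, there is exactly one dyon of charge $Q$ if $|Q|\le Q_*(\lambda)$, and none otherwise.
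\item[\rm(c)] Up to the signs of $w$ and $h$, each dyon is the only minimizer of $E$ among the admissible triples with the same charge.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{basic} and \ref{decay}, Theorem \ref{min}, Corollary \ref{uniq} and the symmetry $j\mapsto-j$, it only remains to prove existence and continuity for $\nu\in[0,1]$. Let $R_0:=21+35/\lambda$, and consider the box with endpoints
\begin{align*}
\underline w&:=e^{-r},& \underline h&:=\frac r{\sqrt{r^2+5/\lambda}},& \underline j&:=\nu e^{-2R_0/r},\\
\overline w&:=\min\Big\{1,\frac{R_0}r\Big\},& \overline h&:=1,& \overline j&:=\nu\Big(1-\frac{1-e^{-3r}}{6r}\Big).
\end{align*}
They are ordered. For the third pair, this follows from
\[
e^{-2R_0/r}\le\frac r{r+2}\le\max\Big\{\frac12,\,1-\frac1{6r}\Big\}\le1-\frac{1-e^{-3r}}{6r}.
\]
Replace $h^2-j^2$ in \eqref{sys} by its positive part, and write the resulting system as $(a_iu_i')'=f_i(r,u)$, where $u=(w,h,j)$ and $(a_i)=(1,r^2,r^2)$. We claim that, for $u$ in the box,
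\begin{equation}\label{bar}
(a_i\underline u_i')'\ge f_i(r,u)\ \hbox{ if }u_i=\underline u_i,\qquad
(a_i\overline u_i')'\le f_i(r,u)\ \hbox{ if }u_i=\overline u_i .
\end{equation}
This is immediate for $\underline w$ and $\overline h$, and for $\overline w$ when $r<R_0$. For $r\ge R_0$,
\[
r^2\big(\underline h^2-\overline j^{\,2}\big)\ge r^2\Big(1-\frac5{\lambda r^2}\Big)-r^2\Big(1-\frac1{7r}\Big)\ge3,
\]
which gives the inequality for $\overline w$. The corner of $\overline w$ is concave, so that inequality holds in the sense of distributions. With $\gamma:=1-\underline h^2$, we have
\[
(r^2\underline h')'=(3\gamma^2-\gamma)\underline h\ge(5\gamma-3)\underline h
=\big[2-\lambda r^2(1-\underline h^2)\big]\underline h .
\]
Finally,
\[
(r^2\underline j')'=\frac{4R_0^2}{r^2}\,\underline j\ge2\overline w^2\underline j,\qquad
(r^2\overline j')'=\tfrac32\nu re^{-3r}\le\nu e^{-2r}\le2\underline w^2\,\overline j .
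\]
This proves \eqref{bar}.

Let $\pi$ be the pointwise projection onto the box. By Schauder's theorem, the problem
\[
(a_iu_i')'-u_i=f_i(r,\pi u)-(\pi u)_i\ \hbox{ in }(1/n,n),\qquad u=\overline u\ \hbox{ at both ends},
\]
has a solution, because its right-hand side is bounded and continuous. On a component of $\{u_i>\overline u_i\}$, \eqref{bar} gives $(a_i(u_i-\overline u_i)')'>0$, which is impossible. The same argument applies to $\{u_i<\underline u_i\}$. So $u$ lies in the box. Moreover, $k:=h-j$ is nonnegative at both ends and satisfies $-(r^2k')'+2w^2k\ge0$. Hence $h\ge j$, and $u$ solves the original system \eqref{sys}.

Along a subsequence, these solutions converge in $\mathcal C^2_{\rm loc}(0,\infty)$ to a solution of \eqref{sys} in the box. Every such solution is a dyon. Indeed, the barriers give $h>0$ and all the conditions in \eqref{bc} except $h(0)=j(0)=0$. Let $y$ be $h$ or $j$. As in Lemma \ref{basic}, $r^2y'\to0$ at the origin, and $(r^2y')'\ge y\ge0$ near it. So $y$ is nondecreasing there, and $ry'\ge y(0^+)$. Since $y$ is bounded, $y(0^+)=0$.

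By uniqueness, the dyon with potential $\nu$ lies in the corresponding box. If $\nu_n\to\nu$, every locally uniform limit point of the associated dyons solves \eqref{sys} and lies in the box for $\nu$. So it is the dyon with potential $\nu$. As $w^2j\le\overline w^2\in L^1(0,\infty)$, dominated convergence in $Q=2\int_0^\infty w^2j$ gives $Q_{\nu_n}\to Q_\nu$.
\end{proof}

\section{The maximal charge as $\lambda\downarrow0$}\label{s6}

The variational characterization in Theorem \ref{min} determines the rate at which the bound on the charge disappears.

\begin{theorem}
One has $\lim_{\lambda\downarrow0}(8\lambda)^{1/6}Q_*(\lambda)=1$.
\end{theorem}

\begin{proof}
Put $M:=\sqrt{2\lambda}$ and $L:=(8\lambda)^{-1/6}$, so that $2ML^3=1$. Let $(w,h,j)$ be the dyon with $\nu=1$, with energy $E$ and charge $Q=Q_*(\lambda)$. Define
\[
\mathcal B(W):=\int_0^\infty\Big(W'^2+\frac{(W^2-1)^2}{2r^2}\Big),\qquad
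\mathcal D_W(y):=\int_0^\infty\Big(\frac{r^2y'^2}2+W^2y^2\Big).
\]
We will use the following consequence of an integration by parts. If $J$ is a bounded solution of Gauss's law with $J(\infty)=1$ and $r^2J'\to0$ at the origin, and $k$ is bounded with $k(\infty)=0$, then
\begin{equation}\label{orth}
\mathcal D_W(J)=\tfrac12Q(J),\qquad \mathcal D_W(J+k)=\tfrac12Q(J)+\mathcal D_W(k).
\end{equation}
Also, $\int_0^\infty r^2k'^2=\int_0^\infty((rk)')^2$ whenever $rk^2\to0$ at both ends.

\emph{Step 1: an upper bound for $E-Q$.} Take the Prasad--Sommerfield profiles
\[
W=\frac{r/L}{\sinh(r/L)},\qquad J=\coth\frac rL-\frac Lr .
\]
They satisfy $W'=-WJ/L$ and $r^2J'=L(1-W^2)$. Hence Gauss's law holds, $Q(J)=L$, and $\mathcal B(W)=\mathcal D_W(J)/L^2=1/(2L)$. Let
\[
k:=\frac Lr\big(1-e^{-Mr}\big),\qquad H:=\min\{1,J+k\}.
\]
Then $\mathcal D_W(H)\le\mathcal D_W(J+k)$ and $0\le1-H\le Le^{-Mr}/r$. Since $k\le LM$ and $\int_0^\infty W^2=\pi^2L/6$,
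\[
\frac\lambda4\int_0^\infty r^2(1-H^2)^2\le\frac{ML^2}4,\qquad
\mathcal D_W(k)\le\frac{ML^2}4+2M^2L^3 .
\]
By Theorem \ref{min} and \eqref{orth},
\begin{equation}\label{up}
E-Q\le\frac1{2L}+\frac{ML^2}2+2M^2L^3=\frac3{4L}+\frac1{2L^3}.
\end{equation}

\emph{Step 2: the charge lies within a radius of order $Q$.} Since $r^2j'\le Q$, we have $1-j\le Q/r$, so $j\ge\frac12$ for $r\ge2Q$. By \eqref{wb}, $w\ge\frac12$ for $r\le r_1:=R/1296$. Therefore $Q=2\int_0^\infty w^2j\ge(r_1-2Q)/4$, that is, $R\le C_0Q$ with $C_0:=7776$. The upper bound in \eqref{wb} gives $r^2j'\ge Q-2R^2/r$, and hence $r(1-j)\ge Q-R^2/r$.

Fix $\theta\in(0,1)$ and let $T:=C_0^2/(1-\theta)$. We have shown that
\begin{equation}\label{far}
r(1-j)\ge\theta Q\quad\hbox{and}\quad h>j\ge\theta\qquad\hbox{for}\ r\ge TQ .
\end{equation}

\emph{Step 3: a lower bound for $E-Q$.} Let $K:=r(h-j)$. Then $K(0)=0$, and $K(\infty)=Q$ because $1-h=O(r^{-2})$. By \eqref{orth},
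\[
E-Q\ge\mathcal B(w)+\int_0^\infty\Big(\frac{K'^2}2+\frac\lambda4r^2(1-h^2)^2\Big).
\]
The Cauchy--Schwarz inequality gives
\[
1=\int_0^\infty\big((1-w^2)j\big)'\le2\sqrt{\mathcal B(w)\,\mathcal D_w(j)},
\]
so $\mathcal B(w)\ge1/(2Q)$. For $r\ge TQ$, \eqref{far} yields $r(1-h)\ge(\theta Q-K)_+$ and $1+h\ge2\theta$. Thus, in that range,
\[
\frac{K'^2}2+\frac\lambda4r^2(1-h^2)^2\ge\frac{K'^2}2+\frac{\theta^2M^2}2(\theta Q-K)_+^2
\ge\theta MK'(\theta Q-K)_+ .
\]
With $K_0:=K(TQ)$, the integral in the lower bound is therefore at least
\[
\frac{K_0^2}{2TQ}+\frac{\theta M}2(\theta Q-K_0)_+^2\ge\frac{\theta^2Q^2}{2\big(TQ+1/(\theta M)\big)} .
\]

\emph{Step 4: conclusion.} Set $y:=Q/L$. Combining Step 3 with \eqref{up} and multiplying by $L$,
\[
\frac1{2y}+\frac{\theta^3y^2}{4+2\theta TyL^{-2}}\le\frac34+\frac1{2L^2}.
\]
As $\lambda\downarrow0$ we have $L\to\infty$, so $y$ stays in a compact subset of $(0,\infty)$. Any limit point $y_0$ satisfies $1/(2y_0)+\theta^3y_0^2/4\le3/4$ for all $\theta<1$. Letting $\theta\uparrow1$ gives $(y_0-1)^2(y_0+2)\le0$. Hence $y_0=1$.
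\end{proof}

\end{document}
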